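\documentclass{article}
\usepackage{amsmath,amssymb}
\font\cero=cmss10 scaled 1728 \font\uno=cmssbx10 scaled 1200
\newcommand{\sect}[1]{\par\vspace{1.5em}\noindent{\uno #1}\par\nopagebreak\vspace{1em}}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\sign}{\operatorname{sign}}
\begin{document}

\begin{flushleft}
{\cero Wilson loops, eta invariants and the topological phases of closed branes}\\[3em]
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We determine the zero-energy states of all actions built from the Euler and Pontryagin forms of the tangent and normal bundles of a closed embedded $p$-brane. The dimension $D$ and the metric of spacetime are arbitrary, and the spatial slices are $\R^{D-1}$. Every brane has a vacuum if and only if the corresponding characteristic number lies in $2\pi\Z$ for each closed oriented $(p+1)$-manifold of zero signature in $\R^D$. The Wilson loops of the closed string are the first members of a family of explicit vacua which exist at every coupling. We prove that all couplings outside this family are quantized. The resulting topological phases form a torus of known dimension, which first becomes nontrivial for the 7-brane in $D=13$.

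\sect{I. Introduction}

A characteristic class of the worldvolume adds nothing to the equations of motion of a string or a brane, but it can change the quantum states. The standard example is the self-intersection term of strings in four dimensions, proposed as a $\theta$-term in \cite{theta}. Cartas-Fuentevilla \cite{CF} quantized this term and the Euler characteristic as actions in their own right. He found that the Wilson loops of the outer and inner connections are wave functionals of zero energy. The Chern--Simons state plays the same role for the topological action of gauge theory \cite{CSstate}.

A local solution of the constraints is not yet a state. It must also return to its initial value after a closed motion of the brane. As with global anomalies \cite{Witten}, the obstruction is a characteristic number of a mapping torus. For abstract manifolds it is known which numbers occur: the only restriction is that the signature vanishes \cite{Neumann,Win}. This does not settle the question for a brane, whose mapping torus has to be swept out by a motion in a space of given dimension. Closed motions are well understood for links in 3-manifolds \cite{links}, and general position suffices when the codimension is large. Related results on embeddings of open books cover the Whitney and Haefliger--Hirsch ranges, and special families in codimensions one and two \cite{spun}.

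The main result of this work is a necessary and sufficient condition for the existence of the vacuum, valid for all $p$ and $D$ and all characteristic actions (Theorem 2). It rests on a realization theorem. In any codimension at least three, every closed oriented submanifold of $\R^D$ with zero signature and dimension at least seven is cobordant to the manifold swept out by a closed motion in $\R^{D-1}$ (Theorem 1). To our knowledge both theorems are new. The explicit vacua are assembled from classical formulas of Chern, Atiyah--Patodi--Singer and White, and the theorems show that these exhaust the couplings which can be varied continuously.

Section II introduces the actions, and Section III their constraints and quantization. The explicit vacua are built in Section IV. The two theorems are proved in Sections V and VI. Section VII returns to the closed string, now with arbitrary spatial topology, and Section VIII contains some final remarks.

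\sect{II. Preliminaries on the worldvolume}

Spacetime is $\R\times M$, where $M$ is an oriented manifold of dimension $n=D-1$. It carries any Lorentzian metric $g$ for which the slices $\{t\}\times M$ are spacelike. A {\it brane} is a closed oriented smooth submanifold $\Sigma\subset M$ of dimension $p\geq1$, not necessarily connected. We write
\begin{equation}
 d=p+1,\qquad c=D-d\geq1,\qquad m=\lfloor (c-1)/2\rfloor .
\end{equation}

Let $\mathcal G$ be the bundle of oriented timelike $d$-planes over spacetime. On $\mathcal G$ we have the tautological bundle $T$ and its orthogonal complement $N$. Projecting the Levi-Civita connection gives connections $\nabla^T$ and $\nabla^N$. A worldvolume $W$ lifts to $\mathcal G$ through its tangent planes, and these connections pull back to Carter's inner and outer connections \cite{Carter}.

Let $P$ be a real polynomial of form degree $d$ in the Pontryagin forms $p_i(T)$, $p_i(N)$ and the Euler forms $e(T)$, $e(N)$. An Euler form is zero in odd rank. For even $c$ we have $p_{c/2}(N)=e(N)^2$, so we only need $p_i(N)$ for $i\le m$. The Lorentzian Pfaffian $e(T)$ may be normalized in any way, and the other forms have their usual integral normalization. The coefficients of $P$ are the couplings of the action
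\begin{equation}
 I_P(W)=\int_W P .
\end{equation}
Since $\dd P=0$ on $\mathcal G$, the variation of $I_P$ is a boundary term. The two actions of \cite{CF} make up the case
\begin{equation}\label{string}
 p=1,\qquad D=4,\qquad P=\sigma\,e(T)+\theta\,e(N).
\end{equation}

For an invariant polynomial $f$ and two connections, $\CS_f$ denotes the transgression form \cite{Chern}. It is natural under pullback and satisfies
\begin{equation}
 f(\nabla')-f(\nabla)=\dd\,\CS_f(\nabla,\nabla').
\end{equation}

\sect{III. The phase space formulation and its quantization}

The action contains second derivatives, so the velocity of the brane belongs among the coordinates. The configuration space $\Q$ consists of triples $(t,\Sigma,u)$, where $u$ is a future-directed unit timelike field along $\{t\}\times\Sigma$ and orthogonal to it. No parametrization of $\Sigma$ is chosen. Functions on $\Q$ are therefore invariant under all orientation-preserving reparametrizations, including those not connected to the identity. In \cite{CF} the connections themselves serve as coordinates; here they are functions of the configuration.

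The allowed values of $u$ at a point form a hyperbolic space, which is contractible. Hence the components of $\Q$ are the isotopy classes of branes.

The planes $\R u\oplus T\Sigma$ lift $\Sigma$ to $\mathcal G$. A path $s\mapsto(t_s,\Sigma_s,u_s)$ thus sweeps out a manifold $W=\bigcup_s\{s\}\times\Sigma_s$ with a map to $\mathcal G$, and
\begin{equation}\label{alpha}
 \int_W P=\int_{\rm path}\alpha,\qquad \alpha(v)=\int_\Sigma \iota_vP .
\end{equation}
The last integral vanishes when $v$ is tangent to the lifted brane, so $\alpha$ is a well-defined one-form on $\Q$. It is closed by Stokes' theorem. In particular, (\ref{alpha}) does not change if the true velocity along a history is replaced by any other $u_s$ with the same end values. We may therefore treat $u$ as independent without a Lagrange multiplier.

The Lagrangian in (\ref{alpha}) is linear in the velocities. The momenta $\Pi$ obey the primary constraints $K_v=\Pi(v)-\alpha(v)\approx0$, and the Hamiltonian is a combination of them. The operators $\hat K_v=-i\partial_v-\alpha(v)$ satisfy
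\begin{equation}
 [\hat K_v,\hat K_w]=-i\hat K_{[v,w]}+i\,\dd\alpha(v,w)=-i\hat K_{[v,w]} ,
\end{equation}
so no further constraints arise. A {\it vacuum} is a smooth complex function $\Psi$ on $\Q$ annihilated by all the $\hat K_v$, and hence by the Hamiltonian:
\begin{equation}\label{vac}
 \dd\Psi=i\alpha\,\Psi .
\end{equation}

A loop $\ell$ in $\Q$ will be called a {\it closed motion}. It sweeps out a closed oriented manifold $W_\ell\subset S^1\times M$, which is the mapping torus of a diffeomorphism of $\Sigma$.

\stat{Proposition 1}{On a given isotopy class, the space of vacua has dimension one if $\int_{W_\ell}P\in2\pi\Z$ for all closed motions $\ell$ in that class. Otherwise it is zero.}

{\it Proof.} Along any path, Eq.~(\ref{vac}) gives $\Psi({\rm end})=\Psi({\rm start})\exp(i\int\alpha)$. A solution is thus fixed by one value, and it can be nonzero only if all periods of $\alpha$ lie in $2\pi\Z$. In that case the same formula defines a solution. $\square$

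\sect{IV. Wilson loops and their generalizations}

We call a real function $J$ on $\Q$ a {\it primitive} of $P$ if $J({\rm end})-J({\rm start})=\int_WP$ for every path. Then $e^{iaJ}$ is a vacuum of $aP$ for every real $a$.

Suppose that a characteristic form $G$ equals $\dd\tau$ on every swept manifold, and that the restriction of $\tau$ to a slice depends only on the configuration of that slice. Then, for any characteristic form $R$ of complementary degree,
\begin{equation}\label{rule}
 J=\int_\Sigma\tau\wedge R\quad\hbox{is a primitive of}\quad G\wedge R .
\end{equation}
We give four constructions. The first two hold for any $M$, and the last two for $M=\R^n$.

\medskip
{\it (a) The Euler form of $T$.} Let $\nabla^0$ be the connection on $T=\R u\oplus T\Sigma$ obtained by projecting $\nabla^T$ on the two summands. Since $u$ is parallel, $e(\nabla^0)=0$. Hence $e(T)$ has as primitive the integral of Chern's boundary form \cite{Chern},
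\begin{equation}\label{Jchi}
 J_\chi=\int_\Sigma\CS_e(\nabla^0,\nabla^T).
\end{equation}
For a string with unit tangent $\vartheta$, put $\rho=g(u,\nabla\vartheta)$ and normalize $e(T)=\dd\rho$. Then $e^{i\sigma J_\chi}=\exp(i\sigma\oint\rho)$ is the inner Wilson loop of \cite{CF}.

\medskip
{\it (b) The signature form.} Let $d=4k$, and let $L_k$ be the Hirzebruch polynomial. For a compact oriented Riemannian manifold $Z$ which is a product near its boundary, Theorem 4.14 of \cite{APS} states that
\begin{equation}\label{aps}
 \sign Z=\int_ZL_k-\eta(\partial Z),
\end{equation}
where $\eta$ is the spectral asymmetry of the odd signature operator.

Give the swept cylinder $W$ such a metric, inducing the physical metrics on $\Sigma_0$ and $\Sigma_1$. Under $TW\cong\R\oplus T\Sigma\cong T$, its Levi-Civita connection and $\nabla^0$ have the same restriction to $\partial W$. They therefore give the same integral of $L_k$. A cylinder has zero signature, so this integral is $\eta(\Sigma_1)-\eta(\Sigma_0)$. Thus $L_k(T)$ has the primitive
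\begin{equation}\label{JL}
 J_L=\eta(\Sigma)+\int_\Sigma\CS_{L_k}(\nabla^0,\nabla^T).
\end{equation}

\medskip
{\it (c) Multiples of the Euler form of $N$.} Let $c$ be even. Let $\nu$ be the Euclidean normal bundle of the slices $\Sigma_s\subset\R^n$, with its projected connection $\nabla^\nu$. Following White \cite{White}, consider the Gauss map $\gamma(x,y)=(y-x)/|y-x|$ on pairs of distinct points of one slice. Define the $(c-1)$-form on $W$
\begin{equation}
 \lambda(x)=\pm\int_{y\in\Sigma_s}\gamma^*{\rm vol},
\end{equation}
where vol is the invariant form of total volume one on $S^{n-1}$.

The map $\gamma$ extends smoothly when the diagonal is replaced by the unit sphere bundle of $T\Sigma$. By Stokes' theorem, $\dd\lambda$ is, up to sign, the fibre integral of vol over the unit sphere of $T_x\Sigma$. This is the pullback of an $SO(n)$-invariant $c$-form on the Grassmannian of oriented $p$-planes. That form is Poincar\'e dual to the set of planes containing a fixed vector. This set is the zero set of the normal projection of the vector, so the form represents the Euler class up to sign. Invariant forms on a compact symmetric space are determined by their cohomology classes. We can therefore choose the sign so that $\dd\lambda=e(\nabla^\nu)$.

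Both $N$ and $\nu$ are canonically isomorphic to $TM/T\Sigma$, and polar decomposition turns this isomorphism into an isometry. By Eq.~(\ref{rule}), $e(N)\wedge R$ has the primitive
\begin{equation}\label{JR}
 J_R=\int_\Sigma\big(\lambda+\CS_e(\nabla^\nu,\nabla^N)\big)\wedge R .
\end{equation}
For a string at rest in four-dimensional Minkowski space, $J_1$ is the writhe, up to sign.

\medskip
{\it (d) The Whitney relations.} The bundle $T\oplus N$ is pulled back from the tangent bundle of $\R^D$, which has the flat coordinate connection $\partial$. The total Pontryagin forms therefore satisfy
\begin{equation}\label{whitney}
 p(T)\,p(N)-1=\dd\,\CS_p(\partial,\nabla^T\oplus\nabla^N).
\end{equation}
Eq.~(\ref{rule}) gives a primitive for every multiple of a homogeneous component of the left-hand side.

\medskip
To describe what remains, let $q_1,\dots,q_m$ be variables with $\deg q_i=4i$, and let $A$ be the space of real polynomials of degree $d$ in them. Define the {\it reduced polynomial} $\bar P\in A$ by the substitutions
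\begin{equation}\label{reduce}
 e(T),\,e(N)\mapsto0,\qquad p_i(N)\mapsto q_i,\qquad p(T)\mapsto(1+q_1+\dots+q_m)^{-1}.
\end{equation}
The map $P\mapsto\bar P$ is onto. Its kernel is the degree-$d$ part of the ideal generated by $e(T)$, $e(N)$ and the components of $p(T)p(N)-1$.

For a closed oriented $d$-manifold $W$, let $\bar P[W]$ be the combination of Pontryagin numbers obtained by taking the $q_i$ to be the components of $p(W)^{-1}$. If $W\subset\R^D$, these components are its normal Pontryagin classes. They vanish in real cohomology for $i>m$, because the normal bundle has rank $c$ and zero Euler class. For such $W$ and $d=4k$, it follows that $\bar L_k[W]=\sign W$.

\stat{Proposition 2}{Let $M=\R^n$. If $\bar P$ is zero or a multiple of $\bar L_k$, then $P$ has a primitive, which is a sum of the functionals (a)--(d). For any $P$ and any closed motion $\ell$, the manifold $W_\ell$ embeds in $\R^D$, has zero signature, and satisfies $\int_{W_\ell}P=\bar P[W_\ell]$.}

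{\it Proof.} The first claim follows from the description of the kernel. Next, $W_\ell\subset S^1\times\R^n$, and the latter embeds in $\R^D$. We have $T\cong TW_\ell$, so the signature is zero by (b), and $p(N)=p(W_\ell)^{-1}$ in real cohomology by (d). Finally, $P-\bar P(p_1(N),\dots,p_m(N))$ lies in the kernel, so its integral over $W_\ell$ vanishes. $\square$

\sect{V. Closed motions and cobordism}

We now show that the two restrictions on $W_\ell$ in Proposition 2 are the only ones, up to cobordism. The signature is taken to be zero when $d$ is not a multiple of four.

\stat{Theorem 1}{Let $W\subset\R^D$ be a closed oriented submanifold of dimension $d\geq7$, codimension $c\geq3$ and signature zero. Then $W$ is oriented cobordant to $W_\ell$ for some closed motion $\ell$ of a $(d-1)$-brane in $\R^{D-1}$.}

Put $h=\lfloor d/2\rfloor$. We use two known theorems.

The first is the open book theorem of Winkelnkemper and Quinn \cite{Win,Quinn}. A closed simply connected manifold of dimension $d\geq7$ and zero signature is an open book whose page $F$ has the homotopy type of a complex of dimension at most $h$. This means that it is obtained from the mapping torus of a diffeomorphism of $F$, equal to the identity near $\partial F$, by gluing in the product of $\partial F$ with a 2-disc.

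The second is the $h$-cobordism theorem \cite{Smale}. Consider a compact cobordism of dimension at least six which is simply connected, has simply connected ends, and has no homology relative to one end. Then any product structure on its side boundary extends to the whole cobordism. In particular, a compact contractible manifold of dimension at least six with simply connected boundary is a disc.

The idea is to find an $n$-disc in $S^D$ which meets $W$ exactly in one page. We build it by ambient surgery, a technique going back to Haefliger and Levine \cite{HL}. The hypothesis $c\ge3$ gives the general position inequality
\begin{equation}\label{gp}
 2h<n-1,\qquad\hbox{equivalently}\qquad 2(h+1)<D .
\end{equation}

\medskip
{\it Step 1: we may assume that $W$ is simply connected.} Regard $W$ as a submanifold of $S^D$. Its complement is simply connected, since $c\geq3$. First join the components of $W$ by oriented tubes along arcs in the complement.

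Next take an embedded loop in $W$ and push it off $W$ along a normal vector field. By general position the loop then bounds an embedded 2-disc whose interior misses $W$. The normal bundle of the loop in $W$ is an oriented subbundle of rank $d-1$ of the trivial normal bundle of the disc, which has rank $D-2$. This subbundle extends over the disc, because the oriented Grassmannian is simply connected. We obtain an embedded handle, and surgery along it kills the loop. Finitely many such surgeries make $W$ simply connected, and they preserve its cobordism class.

\medskip
{\it Step 2: the page.} Choose a page $F\subset W$ as in the open book theorem. Let $V=F\times[-1,1]$ be a thickening of $F$, and let $V'$ be the closure of $W-V$. Then $V'$ is a product cobordism from $F_+=F\times\{1\}$ to $F_-=F\times\{-1\}$, with side $\partial F\times[-1,1]$. Here and below corners are adjusted in the usual way. Excision and duality give
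\begin{equation}\label{WF}
 H_j(W,F)\cong H_j(V',\partial V')\cong H^{d-j}(F)=0\qquad(j<h).
\end{equation}
In particular $F$ is connected.

It is also simply connected. With $\pi=\pi_1(F)$, duality gives
\[
 H_j(F,\partial F;\Z\pi)\cong H^{d-1-j}(F;\Z\pi)=0\qquad(j=0,1).
\]
Hence $\partial F$ is connected and $\pi_1(\partial F)\to\pi$ is onto. The monodromy fixes $\partial F$, so it acts trivially on $\pi$. Van Kampen's theorem then gives $\pi\cong\pi_1(W)=1$.

\medskip
{\it Step 3: a disc meeting $W$ in the page.} Let $U$ be a closed tubular neighbourhood of $W$, and let $U_F$ be its part over $F$. Let $C$ be the closure of $S^D-U$. We consider compact two-sided hypersurfaces $X\subset S^D$, with boundary, which cross $\partial U$ radially and satisfy $X\cap U=U_F$. Put $E=X\cap C$.

By excision and the Thom isomorphism, the exact sequence of the triple $(S^D,C\cup X,X)$ reads
\begin{equation}\label{triple}
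 H_{j+1-c}(W,F)\to H_j(C,E)\to H_j(S^D,X)\to H_{j-c}(W,F).
\end{equation}
For $j\leq h+1$ the outer groups vanish, by Eq.~(\ref{WF}) and $c\geq3$. Therefore
\begin{equation}\label{key}
 H_j(C,E)\cong\tilde H_{j-1}(X)\qquad(j\leq h+1).
\end{equation}
This isomorphism will let us kill the homology of $X$ without touching $W$.

Let $X_2$ be the normal disc bundle of $W$ over $F$, with radius slightly larger than that of $U$. It is simply connected. Suppose inductively that $2\le i\leq h$ and that $X=X_i$ is $(i-1)$-connected. Suppose also that it was obtained from $X_2$ by attaching handles of indices between $3$ and $i$, lying in the interior of $C$.

The spaces $C$ and $E$ are simply connected, being exteriors of submanifolds of codimension $c$ in $S^D$ and $X$. Eq.~(\ref{key}) and the relative Hurewicz theorem give
\begin{equation}
 \pi_{i+1}(C,E)\cong H_{i+1}(C,E)\cong H_i(X).
\end{equation}
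Each element of $H_i(X)$ is thus represented by an $i$-sphere in $E$ which bounds a singular $(i+1)$-disc in $C$. We turn this disc into a handle as follows.

The manifold $E$ is built from a collar on $E\cap\partial C$ by handles of index at most $i$. Read from its outer boundary, it has handles of index at least $n-i>i$. The sphere can therefore be moved into the outer boundary. That boundary has dimension $n-1>2i$, so the sphere can be embedded there.

Also, $E$ collapses onto the union of $E\cap\partial C$ and a complex of dimension at most $i$. By (\ref{gp}), general position moves the disc off this complex, hence off $E$, and makes it embedded. We obtain a disc which leaves $X$ along the outward normal of $\partial X$ in $X$ and is otherwise disjoint from $X\cup U$.

The normal bundle of this disc is trivial of rank $n-i$. Over the boundary sphere it has a unit section, the normal to $X$ in $S^D$. The section extends over the disc, since $\pi_i(S^{n-i-1})=0$ by (\ref{gp}). The orthogonal complement of the section thickens the disc to an $n$-dimensional handle attached to $X$, and the enlarged hypersurface is again two-sided.

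We do this for a finite set of generators of $H_i(X_i)$, with the spheres and discs made disjoint by (\ref{gp}). The result is an $i$-connected hypersurface $X_{i+1}$.

At the last stage, $X_h$ has the homotopy type of an $(h-1)$-connected complex of dimension at most $h$. So $H_h(X_h)$ is free, and we take the generators to be a basis. Then $X=X_{h+1}$ is contractible.

The boundary of $X_2$ is the union of an $S^{c-1}$-bundle over $F$ and the corresponding disc bundle over $\partial F$. It is simply connected by van Kampen's theorem. The handles change it by surgeries on spheres of dimension at least two and codimension at least three, so $\partial X$ is simply connected too. Hence $X$ is an $n$-disc, and $X\cap W=F$.

\medskip
{\it Step 4: the complement is a product.} Thicken $X$ to $Y=X\times[-1,1]$ in such a way that $Y\cap U=U_V$. Then $Y$ is a disc in $S^D$, and so is the closure $Y'$ of its complement. View $Y'$ as a cobordism from $X_+$ to $X_-$ with side $\partial X\times[-1,1]$.

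The product structure of $V'$ lifts to $U_{V'}$, compatibly with the one on this side. The remainder $C'=Y'\cap C$ is then a cobordism from $E_+$ to $E_-$ whose side is a product. The three spaces $C'$, $E_+$ and $E_-$ are simply connected, because $c\geq3$. The sequence (\ref{triple}) now takes the form
\[
 H_{j+1-c}(V',F_+)\to H_j(C',E_+)\to H_j(Y',X_+),
\]
and both outer groups vanish for all $j$. By the $h$-cobordism theorem the product structure extends over $C'$. We obtain a diffeomorphism of pairs
\begin{equation}
 \Theta:(Y,V)\longrightarrow(Y',V')
\end{equation}
which is the identity on $X_+\cup(\partial X\times[-1,1])$.

\medskip
{\it Step 5: the motion.} The map $\Theta$ restricts to a diffeomorphism of $\partial Y\cong S^n$. It preserves the connected submanifold $\Sigma=\partial V$, and we call its restriction $\phi$. Since $\Theta$ is the identity on $X_+$, it preserves the orientations of $\partial Y$ and $\Sigma$.

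Remove a point of $X_+-F_+$. We get an orientation-preserving diffeomorphism $f$ of $\R^n$ with $f(\Sigma)=\Sigma$. Such a map is joined to the identity by a smooth path of diffeomorphisms $f_s$: translate it to fix the origin, deform it to its derivative through $f(sx)/s$, and use that $GL^+(n)$ is connected. Then $\Sigma_s=f_s(\Sigma)$, with $t$ fixed and $u$ normal to the slice, is a closed motion $\ell$. It sweeps out the mapping torus of $\phi$.

Finally, write $W=V\cup(\Sigma\times[0,1])\cup V'$. Attach $V\times[0,1]$ to the top of $W\times[0,1]$, with one end glued to $V$ by the identity and the other to $V'$ by $\Theta$. The result is oriented, because $\Theta$ reverses the orientation inherited from $W$. Its new boundary is made of two copies of $\Sigma\times[0,1]$, joined by the identity at one end and by $\phi$ at the other. This is the mapping torus of $\phi$. After reversing $\ell$ if necessary, $W$ is oriented cobordant to $W_\ell$. $\square$

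\sect{VI. The classification of the topological phases}

We call $P$ {\it admissible} if every isotopy class of branes carries a nonzero vacuum. Two actions are in the same {\it topological phase} if their difference is admissible. Equivalently, their constraint operators are conjugate by a function $\Q\to U(1)$.

\stat{Theorem 2}{Let $M=\R^{D-1}$, with any metric as in Section II.

(i) $P$ is admissible if and only if
\begin{equation}\label{main}
 \bar P[W]\in2\pi\Z
\end{equation}
for every closed oriented $d$-manifold $W\subset\R^D$ of zero signature. The vacuum is then unique up to one constant for each isotopy class.

(ii) If $d$ is not a multiple of four, or if $c\leq2$, then every $P$ is admissible and has a primitive built from (a)--(d).

(iii) Let $d=4k$ and $c\geq3$. Then $aP$ is admissible for all real $a$ if and only if $\bar P$ is a multiple of $\bar L_k$. In that case $P$ has a primitive built from (a)--(d). Otherwise the admissible values of $a$ form a discrete subgroup of $\R$.

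(iv) For $d=4k$ and $c\ge3$, the topological phases form a torus of dimension
\begin{equation}\label{rank}
 r=\#\{\hbox{partitions of $k$ into parts of size at most $m$}\}-1 .
\end{equation}}

{\it Proof.} In case (ii) we have $A=0$, so Proposition 2 gives both (ii) and the equivalence in (i). Uniqueness always follows from Proposition 1. From now on let $d=4k$ and $c\geq3$.

Condition (\ref{main}) is sufficient by Propositions 1 and 2. For $k=1$ it holds automatically, since $A$ is spanned by $\bar L_1=-q_1/3$. For $k\geq2$ it is necessary by Theorem 1, because $\bar P[W]$ is a cobordism invariant and is therefore the period of some closed motion. This proves (i).

Let $\Lambda\subset A^*$ be the set of functionals $\bar P\mapsto\bar P[W]$, where $W\subset\R^D$ is closed and oriented, of any signature. It is a group under disjoint union and reversal of orientation. It is discrete, because its elements take integer values on the monomials in the $q_i$.

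We claim that $\Lambda$ spans $A^*$. Let $\xi$ be the universal bundle over $BSO(2m)$. The Thom space of $\xi\oplus\R$ is a simply connected suspension. It is thus rationally a wedge of spheres, and its rational Hurewicz map is onto \cite{FHT}. By the Pontryagin--Thom construction \cite{Thom}, every class in $H_d(BSO(2m);\mathbb Q)$ has a nonzero multiple represented by a submanifold
\[
 W\subset\R^{d+2m+1}\subseteq\R^D
\]
whose normal bundle in $\R^{d+2m+1}$ is pulled back from $\xi\oplus\R$. The classes $p_1(\xi),\dots,p_m(\xi)$ are algebraically independent, and the claim follows.

Next, $\bar L_k\neq0$. Indeed, setting $q_1=x^2$ and the other $q_i$ to zero turns $\sum_k\bar L_k$ into $\tanh x/x$, in which every even power of $x$ has a nonzero coefficient. The signature is therefore a nonzero homomorphism $\Lambda\to\Z$. Its kernel $\Lambda_0$ is a lattice of rank $\dim A-1=r$, which spans the annihilator of $\bar L_k$.

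By (i), $P$ is admissible exactly when $\Lambda_0$ takes $\bar P$ into $2\pi\Z$. This holds for all real multiples of $P$ exactly when $\Lambda_0$ annihilates $\bar P$, that is, when $\bar P\in\R\bar L_k$. Otherwise some period is nonzero, and it confines $a$ to a discrete subgroup. With Proposition 2 this proves (iii). Finally, $P\mapsto\exp(i\bar P[\,\cdot\,])$ maps the couplings onto ${\rm Hom}(\Lambda_0,U(1))\cong U(1)^r$, and its kernel consists of the admissible ones. This proves (iv). $\square$

\medskip
We draw some consequences.

{\it The first nontrivial dimension.} Eq.~(\ref{rank}) gives $r>0$ exactly when $k\geq2$ and $c\geq5$. For $D\leq12$, every action therefore has an explicit vacuum for every brane and all values of the couplings. The first quantized coupling belongs to the 7-brane in $D=13$. In $D=26$ the phases are nontrivial exactly for $p=7,11,15,19$, with $r=1,2,4,2$ respectively.

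{\it The 7-brane.} Take $P=a\,p_1(T)^2+b\,p_2(T)$ and $D\geq16$, so that every closed 8-manifold embeds in $\R^D$. The oriented cobordism group is freely generated by $\mathbb{CP}^4$ and $\mathbb{CP}^2\times\mathbb{CP}^2$ \cite{Thom}. Both have signature one, and their numbers $(p_1^2,p_2)$ are $(25,10)$ and $(18,9)$. Condition (\ref{main}) becomes
\begin{equation}
 7a+b\in2\pi\Z .
\end{equation}
The line $7a+b=0$ consists of the multiples of $L_2=(7p_2-p_1^2)/45$, whose vacuum is given by the eta invariant through Eq.~(\ref{JL}).

{\it Which branes detect the phase.} One brane suffices. Apply Theorem 1 to a basis of $\Lambda_0$, and place the $r$ resulting motions in disjoint balls. The union of these branes carries a nonzero vacuum only if $P$ is admissible.

On the other hand, a brane whose real Pontryagin classes vanish, such as a sphere or a torus, has a vacuum for every $P$. In that case the classes $p_i(W_\ell)$ come from $H^*(W_\ell,\Sigma)$. This is the reduced cohomology of a suspension, so their products vanish. The remaining number $p_k[W_\ell]$ is then a multiple of the signature, which is zero.

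{\it Branes with tension.} Add $I_P$ to any other action in Minkowski space, for instance the Nambu--Goto action. If $P$ is admissible, every history of an embedded brane satisfies
\begin{equation}
 e^{iI_P(W)}=\Psi({\rm final})/\Psi({\rm initial}),
\end{equation}
so the new term only changes the phases of the initial and final states. If $P$ is not admissible, take $W$ violating (\ref{main}) and run the motion of Theorem 1 slowly enough to be timelike. This history has the same end configurations as the brane at rest, and $I_P$ gives the two histories the relative phase $\exp(i\bar P[W])\neq1$. No redefinition of the states removes it.

\sect{VII. Closed strings with arbitrary spatial topology}

For the action (\ref{string}), known results on links give the answer for every oriented 3-manifold $M$. By (a), the coupling $\sigma$ is unrestricted. The period of $e(N)$ along a closed motion is, up to sign, the total change of framing of the link $\Sigma$. It is even, because $M$ is parallelizable and $W_\ell$ is a union of tori, so that $w_2(N)=0$.

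By \cite{links}, an isotopy returning each component to itself can change the total framing only if $\Sigma$ meets an embedded 2-sphere transversally in exactly one point. In that case the Dirac trick changes it by two. A motion which permutes the components has a power which does not, so it cannot produce a nonzero period when there is no such sphere.

Proposition 1 now gives two cases. If $\Sigma$ meets some embedded sphere exactly once, its isotopy class has a vacuum precisely for $\theta\in\pi\Z$. Every other class has a vacuum for all real $\theta$.

Write $e(N)=\dd\omega/2\pi$ in a normal frame. The outer Wilson loop $\exp(i\frac{\theta}{2\pi}\oint\omega)$ of \cite{CF} solves Eq.~(\ref{vac}), but it is independent of the frame only for $\theta\in2\pi\Z$. For $M=\R^3$, the general vacuum at arbitrary couplings is
\begin{equation}
 \Psi=f([\Sigma])\,\exp\Big(i\sigma\oint\rho+i\theta J_1\Big),
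\end{equation}
where $J_1$ is given by Eq.~(\ref{JR}) and $f$ is any invariant of oriented links. The factor $f$ carries all the freedom in the state. The exponential is not an isotopy invariant, since the writhe varies with the shape of the string.

\sect{VIII. Concluding remarks}

The inner Wilson loop of the closed string extends to Chern's boundary term, and the outer one to the weighted writhes (\ref{JR}). In worldvolume dimension $4k$ the eta invariant joins them. Apart from the Whitney relations (\ref{whitney}), these account for every coupling which can be varied continuously without losing the vacuum. The remaining couplings are vacuum angles. Their periods are fixed by Eq.~(\ref{main}) and do not depend on the background metric.

We have considered smooth embedded branes with no change of topology and, as in \cite{CF}, we have not introduced an inner product. For a general spatial manifold $M$, Proposition 1 and the vacua (a) and (b) remain valid. Condition (\ref{main}) remains necessary, because the motions of Theorem 1 fit inside a coordinate ball. Section VII shows that it need not be sufficient. For $p>1$ we leave open the further conditions which arise when a brane sweeps out nontrivial cycles of $M$.

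\end{document}
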